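\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Et}{\mathbf E_t}

\title{Talagrand Type from H\"older's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Areshidze's theorem that Rademacher type $s$ implies Talagrand type $(s,\psi_{s,\delta})$ whenever $1<s\le2$ and $0<\delta<1$. H\"older's inequality with an explicit weight replaces both the hypercontractive inequality and the Orlicz embedding of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\E$ denotes the uniform average over the cube $\Omega_n=\{-1,1\}^n$, and $(X,\|\cdot\|)$ is a Banach space. The discrete derivatives of $f:\Omega_n\to X$ are
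$$
D_jf(\varepsilon)=\frac{f(\varepsilon)-f(\varepsilon_1,\ldots,-\varepsilon_j,\ldots,\varepsilon_n)}{2},
\qquad j\in[n]=\{1,\ldots,n\}.
$$
When $X=\mathbb R$, the Poincar\'e inequality bounds the variance of $f$ by $\sum_j\|D_jf\|_{L^2}^2$. Talagrand \cite{Talagrand} showed that, at the cost of a universal constant, the $L^2$ norms can be replaced by the weaker norms of the Orlicz space $L^2(\log L)^{-1}$.

Whether such bounds hold for vector-valued functions depends on the geometry of $X$. The space has \emph{Rademacher type} $s\in[1,2]$ if, for some finite $T$, all finite sequences $x_1,\ldots,x_n\in X$ satisfy
$$
\E\Big\|\sum_{j=1}^n\varepsilon_jx_j\Big\|^s\le T^s\sum_{j=1}^n\|x_j\|^s.
$$
We write $T_s^R(X)$ for the best $T$. Ivanisvili, van Handel, and Volberg \cite{IVV} proved that this condition implies an $L^s$ Poincar\'e inequality, and hence Enflo type $s$. Areshidze \cite{AreshidzeEnflo} found another proof by revealing the coordinates in random order.

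The analogue of Talagrand's inequality is stated in terms of a Young function, that is, a convex $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$ such that $\psi(u)/u$ tends to $0$ at $0$ and to $\infty$ at $\infty$. Its Orlicz norm is
$$
\|f\|_{L_\psi(\Omega_n,X)}=\inf\{\lambda>0:\E\,\psi(\|f\|/\lambda)\le1\}.
$$
Following Cordero-Erausquin and Eskenazis \cite{CE}, the space $X$ has \emph{Talagrand type} $(s,\psi)$ if there is $\tau<\infty$ such that
$$
\E_{\varepsilon,\eta}\|f(\varepsilon)-f(\eta)\|^s\le\tau^s\sum_{j=1}^n\|D_jf\|_{L_\psi(\Omega_n,X)}^s
$$
for all $n$ and all $f:\Omega_n\to X$, where $\varepsilon,\eta$ are independent and uniform. Testing on linear functions shows that this property implies Rademacher type $s$.

Let $\psi_{s,\delta}$ be any Young function such that, for some $R\ge e$,
\begin{equation}\label{eq:psi}
\psi_{s,\delta}(u)=u^s\log^{-\delta}(e+u)\qquad\text{for }u\ge R.
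\end{equation}
For $1<s\le2$, Cordero-Erausquin and Eskenazis \cite{CE} deduced Talagrand type $(s,\psi_{s,\delta})$ from Rademacher type $s$ when $0<\delta<s/2$, and asked about $\delta=s/2$. Areshidze \cite{Areshidze} answered their question by reaching every $\delta<1$. We give a simpler proof of that theorem, based on a weighted Poincar\'e inequality.

\begin{theorem}\label{thm:weighted}
Suppose that $X$ has Rademacher type $s\in(1,2]$, and let $0<\delta<1$. If $w_1,\ldots,w_n:\Omega_n\to(1,\infty)$ satisfy $\E w_j\le K$ for all $j$, then every $f:\Omega_n\to X$ satisfies
$$
\E\|f-\E f\|^s\le A_{s,\delta}\,K^{1/3}\,T_s^R(X)^s\sum_{j=1}^n\E\,\frac{\|D_jf\|^s}{\log^\delta w_j},
$$
where $A_{s,\delta}=\Gamma(\delta)\big(\frac3{s-1}\big)^{\delta}\big(\frac{s-1}{1-\delta}\big)^{s-1}$.
\end{theorem}

Building the weights from the derivatives of $f$ gives the main theorem of \cite{Areshidze}.

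\begin{theorem}[Areshidze]\label{thm:main}
Suppose that $X$ has Rademacher type $s\in(1,2]$, and let $0<\delta<1$. For all $n$ and all $f:\Omega_n\to X$,
$$
\|f-\E f\|_{L^s(\Omega_n,X)}\le C_{s,\delta}\,T_s^R(X)\Big(\sum_{j=1}^n\|D_jf\|_{L_{\psi_{s,\delta}}(\Omega_n,X)}^s\Big)^{1/s},
$$
where $C_{s,\delta}$ depends only on $s$, $\delta$, and the threshold $R$ in \eqref{eq:psi}. In particular, $X$ has Talagrand type $(s,\psi_{s,\delta})$.
\end{theorem}

The proof in \cite{Areshidze} has three parts. The first represents $f-\E f$ by averages over random sets of coordinates and applies the type inequality. The second bounds these averages by $L^r$ norms with $r<s$, by tensorizing a sharp two-point inequality of Nair and Wang \cite{NairWang}. The third embeds $L_{\psi_{s,\delta}}$ into $L^r$ and tracks the norm of the embedding as $r\uparrow s$.

We keep the first part, which is reproved in Lemma~\ref{lem:type}, and replace the other two by Lemma~\ref{lem:weight}. That lemma is a weighted, non-sharp form of hypercontractivity. In this form it follows directly, in every dimension, from H\"older's inequality and the concavity of one function. No $L^r$ norms are needed, and the factor $\log^{-\delta}$ comes from Euler's integral for $\Gamma(\delta)$. For fixed $s$ and $R$, the resulting constant grows like $(1-\delta)^{-(1-1/s)}$ as $\delta\uparrow1$, compared with $(1-\delta)^{-1}$ in \cite{Areshidze}.

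The devices we combine are known. The proof of Lemma~\ref{lem:weight} is an instance of the Schur test. Its test function is built from the factorization of a density into conditional densities, which also underlies the entropy proofs of hypercontractivity \cite{BlaisTan,Friedgut}. The use of H\"older's inequality with a power weight in the time variable follows \cite{CE}.

Section~2 contains the two lemmas. Section~3 deduces both theorems and ends with two remarks that the proofs do not use. The first recovers the intermediate integral estimate of \cite{Areshidze} with its exact constant, and the second concerns $\delta=1$.

\section{Preliminaries}

The operator $M_j=I-D_j$ averages over the $j$-th coordinate. These operators commute, and $M_B=\prod_{j\in B}M_j$ averages over the coordinates in $B\subseteq[n]$. For $0\le t\le1$, let $\Et$ denote expectation over a random set $B$ that contains each $j\in[n]$ independently with probability $t$.

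Given $f:\Omega_n\to X$, put $g_j=\varepsilon_jD_jf$. Then $\|g_j\|=\|D_jf\|$, and $g_j$ does not depend on $\varepsilon_j$. Consequently,
\begin{equation}\label{eq:indep}
M_Bg_j=M_{B\setminus\{j\}}g_j\quad\text{is independent of the event }\{j\in B\}.
\end{equation}

The first lemma is due to Areshidze \cite{AreshidzeEnflo,Areshidze}.

\begin{lemma}\label{lem:type}
Suppose that $X$ has Rademacher type $s$, and set $S_t=\Et\sum_{j\in B}\varepsilon_jM_Bg_j$. Then
$$
f-\E f=\int_0^1S_t\,\frac{dt}t
\qquad\text{and}\qquad
\E\|S_t\|^s\le T_s^R(X)^s\,t\sum_{j=1}^n\Et\E\|M_Bg_j\|^s.
$$
\end{lemma}

\begin{proof}
The function $\Et M_Bf=\prod_i(I-tD_i)f$ equals $f$ at $t=0$ and $\E f$ at $t=1$. By the product rule and \eqref{eq:indep},
$$
-\frac d{dt}\Et M_Bf=\sum_{j=1}^n\prod_{i\ne j}(I-tD_i)D_jf=\sum_{j=1}^n\varepsilon_j\,\Et M_{B\setminus\{j\}}g_j=\frac{S_t}t,
$$
which proves the identity. For fixed $B$, the vectors $M_Bg_j$ do not depend on the signs $(\varepsilon_i)_{i\in B}$. Jensen's inequality and the type inequality in these signs therefore give
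$$
\E\|S_t\|^s\le\Et\E\Big\|\sum_{j\in B}\varepsilon_jM_Bg_j\Big\|^s\le T_s^R(X)^s\,\Et\sum_{j\in B}\E\|M_Bg_j\|^s.
$$
By \eqref{eq:indep}, this is the stated bound.
\end{proof}

The second lemma holds in every Banach space.

\begin{lemma}\label{lem:weight}
Let $1<s\le2$ and $0\le t\le1$. For all $h:\Omega_n\to X$ and $w:\Omega_n\to(0,\infty)$,
$$
\Et\E\|M_Bh\|^s\le\E\Big[\|h\|^s\Big(\frac w{\E w}\Big)^{-(s-1)t/3}\Big].
$$
\end{lemma}

\begin{proof}
Write $w/\E w=p_1\cdots p_n$, where
$$
p_i=\frac{\E[w\mid\varepsilon_1,\ldots,\varepsilon_i]}{\E[w\mid\varepsilon_1,\ldots,\varepsilon_{i-1}]}.
$$
Then $p_i>0$ and $M_ip_i=1$, so $p_i<2$. Define
$$
q_i=\frac3{3-\log p_i},\qquad Q_B=\prod_{i\in B}q_i.
$$
On $(0,2)$ the function $p\mapsto3/(3-\log p)$ is positive and concave, its second derivative being $3(\log p-1)p^{-2}(3-\log p)^{-3}$. Hence $M_iq_i\le1$. Since $q_i$ depends only on $\varepsilon_1,\ldots,\varepsilon_i$, averaging over the coordinates of $B$ from the largest to the smallest gives $M_BQ_B\le1$. By H\"older's inequality,
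$$
\|M_Bh\|^s\le M_B\big(\|h\|^sQ_B^{1-s}\big)\,(M_BQ_B)^{s-1}\le M_B\big(\|h\|^sQ_B^{1-s}\big).
$$
Averaging over the cube and over $B$ yields
\begin{equation}\label{eq:schur}
\Et\E\|M_Bh\|^s\le\E\big[\|h\|^s\,\Et Q_B^{1-s}\big].
\end{equation}
Finally, $\Et Q_B^{1-s}\le(\Et Q_B^{-1})^{s-1}$ because $0<s-1\le1$, and the inequality $1-x\le e^{-x}$ gives
\[
\Et Q_B^{-1}=\prod_{i=1}^n\Big(1-t+\frac t{q_i}\Big)=\prod_{i=1}^n\Big(1-\frac t3\log p_i\Big)\le\prod_{i=1}^np_i^{-t/3}=\Big(\frac w{\E w}\Big)^{-t/3}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $\alpha=(1-\delta)/(s-1)>0$. The identity in Lemma~\ref{lem:type} and H\"older's inequality for the measure $dt/t$ give, at every point of the cube,
$$
\|f-\E f\|^s\le\Big(\int_0^1t^\alpha\,\frac{dt}t\Big)^{s-1}\int_0^1t^{\delta-1}\|S_t\|^s\,\frac{dt}t.
$$
Take the average, insert the bound from Lemma~\ref{lem:type}, and apply Lemma~\ref{lem:weight} to $g_j$ with the weight $w_j$. Since $(\E w_j)^{(s-1)t/3}\le K^{1/3}$, the result is
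$$
\E\|f-\E f\|^s\le\alpha^{1-s}K^{1/3}\,T_s^R(X)^s\sum_{j=1}^n\E\Big[\|D_jf\|^s\int_0^1t^{\delta-1}w_j^{-(s-1)t/3}\,dt\Big].
$$
The inner integral is at most the same integral over $(0,\infty)$, which is $\Gamma(\delta)\big(\frac{s-1}3\log w_j\big)^{-\delta}$.
\end{proof}

It remains to choose the weights.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\psi=\psi_{s,\delta}$ and $\lambda_j=\|D_jf\|_{L_\psi(\Omega_n,X)}$. Put $u_j=\|D_jf\|/\lambda_j$, with $u_j=0$ if $D_jf\equiv0$, and take $w_j=e+u_j$. By convexity,
$$
\psi(\E u_j)\le\E\,\psi(u_j)\le1.
$$
As $\psi(u)\ge u/\log(e+u)>1$ for $u\ge R$, it follows that $\E u_j<R$, and so $\E w_j\le2R$. Separating the cases $u_j<R$ and $u_j\ge R$, we also have
$$
\E\,\frac{\|D_jf\|^s}{\log^\delta w_j}=\lambda_j^s\,\E\,\frac{u_j^s}{\log^\delta(e+u_j)}\le\lambda_j^s\big(R^s+\E\,\psi(u_j)\big)\le(R^s+1)\lambda_j^s.
$$
Theorem~\ref{thm:weighted} now gives the inequality with $C_{s,\delta}^s=A_{s,\delta}(2R)^{1/3}(R^s+1)$. By the triangle inequality in $L^s$, the space $X$ has Talagrand type $(s,\psi)$ with $\tau=2C_{s,\delta}T_s^R(X)$.
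\end{proof}

\begin{remark}
In \cite{Areshidze}, Theorem~\ref{thm:main} is derived from the estimate
\begin{equation}\label{eq:integral}
\|f-\E f\|_{L^s(\Omega_n,X)}\le T_s^R(X)\int_0^1(1-\rho)^{1/s-1}\Big(\sum_{j=1}^n\|D_jf\|_{L^{1+\rho(s-1)}(\Omega_n,X)}^s\Big)^{1/s}d\rho.
\end{equation}
Our proof bypasses \eqref{eq:integral}, but a different choice of $q_i$ recovers it. Fix $0<t<1$, and put $\rho=1-t$, $r=1+\rho(s-1)$, and $\gamma=s/r-1$.

For $u(\varepsilon)=1+a\varepsilon$ on $\Omega_1$, with $|a|\le1$, the binomial series shows that
$$
\frac{\E u^m-1}{m(m-1)}=\sum_{k\ge1}\frac{a^{2k}}{(2k)!}\prod_{l=2}^{2k-1}(l-m)
$$
is nonincreasing in $m\in(1,2]$. Together with Bernoulli's inequality, this gives
$$
\rho(\E u^s-1)\le\frac sr(\E u^r-1)\le(\E u^r)^{s/r}-1.
$$
By homogeneity and H\"older's inequality, all $u\ge0$ and $p>0$ on $\Omega_1$ with $\E p=1$ thus satisfy
$$
\rho\,\E u^s+t(\E u)^s\le(\E u^r)^{s/r}\le\E[u^sp^{-\gamma}].
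$$
The first inequality is that of Nair and Wang \cite{NairWang}, and the series argument is the classical one for Bonami's two-point inequality; see \cite{ODonnell}.

With $v=(p^{-\gamma}-\rho)/t$, we have shown that $(\E u)^s\le\E[u^sv]$ for all $u\ge0$. Taking $u$ to be the indicator of either point shows that $v>0$. Taking $u=v^{-1/(s-1)}$ then gives $\E v^{-1/(s-1)}\le1$. In the proof of Lemma~\ref{lem:weight}, the functions
$$
q_i=\Big(\frac{p_i^{-\gamma}-\rho}t\Big)^{-1/(s-1)}
$$
therefore also satisfy $M_iq_i\le1$. So \eqref{eq:schur} holds for them, and now
$$
\Et Q_B^{1-s}=\prod_{i=1}^n(\rho+tq_i^{1-s})=(w/\E w)^{-\gamma}.
$$
Choosing $w=\|h\|^r+\theta$ and letting $\theta\downarrow0$ gives $\Et\E\|M_Bh\|^s\le\|h\|_{L^r(\Omega_n,X)}^s$. Lemma~\ref{lem:type} and Minkowski's integral inequality then yield \eqref{eq:integral}.
\end{remark}

\begin{remark}
We do not settle the case $\delta=1$ left open in \cite{Areshidze}, since the proof of Theorem~\ref{thm:weighted} needs $\alpha>0$. For real-valued $f$ and $s=2$, however, H\"older's inequality in $t$ is unnecessary. Multiplying the identity in Lemma~\ref{lem:type} by $f$, averaging, and applying Lemma~\ref{lem:weight} gives, for weights as in Theorem~\ref{thm:weighted},
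$$
\E|f-\E f|^2=\sum_{j=1}^n\int_0^1\Et\E|M_Bg_j|^2\,dt\le3K^{1/3}\sum_{j=1}^n\E\,\frac{|D_jf|^2}{\log w_j}.
$$
Choosing the weights as in the proof of Theorem~\ref{thm:main}, with $\delta=1$, gives Talagrand's inequality \cite{Talagrand} in its Orlicz form.
\end{remark}

\end{document}
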